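\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\LL{\mathfrak{L}}
\def\UU{\mathcal{U}}
\def\CT{\mathcal{C}(\theta)}

\begin{document}

\title[Ringrose and Kaplansky theorems for Lie maps]{Ringrose and Kaplansky theorems for the Lie structure of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a C$^*$-algebra, regarded as a Lie algebra under the commutator. We prove the following, without assuming any of the maps to be continuous:
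\begin{enumerate}
\item Every Lie derivation from $A$ into a Banach $A$-bimodule is the sum of a continuous derivation and a centre-valued linear map which vanishes on commutators.
\item Every Lie derivation from $A$ into a Banach Lie module is continuous modulo the invariant vectors.
\item If $\theta$ is a Lie homomorphism with central kernel from $A$ into a normed Lie algebra, then $\|\ad a\|\le C\|\theta(a)\|$ for some constant $C$.
\end{enumerate}
The first statement was known for continuous maps (B.E. Johnson), for maps of $A$ into itself (M. Mathieu and A.R. Villena), and for von Neumann algebras (J. Alaminos, M. Bre\v{s}ar and A.R. Villena). The other two are Lie counterparts of theorems of J.R. Ringrose and of I. Kaplansky and S.B. Cleveland.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of J.R. Ringrose \cite{Ri} asserts that every derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ is continuous. The associative product splits into a Jordan part and a Lie part, and each has its own derivations. B.E. Johnson \cite{Jo} determined the continuous ones. A continuous Jordan derivation from $A$ into $X$ is a derivation. A continuous Lie derivation is \emph{standard}: it has the form $D+\tau$, where $D$ is a derivation and $\tau$ is a linear map into the centre of $X$ which vanishes on commutators.\smallskip

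Johnson's results leave open whether continuity has to be assumed (see \cite{Vi} and \cite{ABV} for the background). For Jordan derivations the matter was settled by A.M. Peralta and B. Russo \cite{PR}, who showed that continuity is automatic. Lie derivations can be discontinuous, because $\tau$ can, and the question takes the following form.\smallskip

\textbf{Problem $\mathbf{(P)}$} \emph{Is every Lie derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ standard?}\smallskip

For $X=A$, a positive answer was given by C.R. Miers \cite{Mi} when $A$ is a von Neumann algebra, and by M. Mathieu and A.R. Villena \cite{MV} for every C$^*$-algebra. J. Alaminos, M. Bre\v{s}ar and A.R. Villena \cite{ABV} answered it for arbitrary $X$ when $A$ is a von Neumann algebra. Lie derivations of a semisimple Banach algebra into itself, and Lie epimorphisms onto such an algebra, are continuous modulo the centre by results of M.I. Berenguer and A.R. Villena \cite{BV} and of B. Aupetit and M. Mathieu \cite{AM}. Each of these theorems relies on special properties of the range or on an ample supply of projections. To our knowledge, Problem $(P)$ has remained open in general.\smallskip

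We show that the answer is positive for every $A$ and every $X$. The continuity statement behind this answer holds for all Banach Lie modules, whether or not they come from bimodules.\smallskip

The plan of the proof is taken from F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta \cite{FGP}. They extended to JB$^*$-triples the theorem of I. Kaplansky \cite{Ka} and S.B. Cleveland \cite{Cl} that monomorphisms from a C$^*$-algebra are bounded below. Their method is to treat the continuous case first, to prove a non-associative form of the main boundedness theorem of W.G. Bade and P.C. Curtis \cite{BC}, and to apply it to orthogonal sequences produced by the functional calculus of one element. The Lie product vanishes on the C$^*$-algebra generated by a self-adjoint element $h$, so the last step needs a substitute. We use the action of that algebra on the whole of $A$, localised at \emph{pairs} of points of the spectrum of $h$. This also yields a Lie version of the Kaplansky--Cleveland theorem.\smallskip

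Section \S 2 contains the definitions and the results which hold under a continuity assumption. Johnson's theorem does not suffice here, since we have to deal with maps which are only continuous modulo the centre. In Section \S 3 we prove a main boundedness theorem for Lie homomorphisms (Theorem \ref{t boundedness}) and use it to remove the continuity assumptions. The main results are Theorems \ref{t Ringrose}, \ref{t standard} and \ref{t Kaplansky}.

\section{Standard form and minimality of norm for continuous Lie maps}

All spaces are complex and all homomorphisms and derivations are linear. Throughout, $A$ is a C$^*$-algebra with centre $Z(A)$, and $\widetilde A$ is obtained by adjoining a new unit to $A$. Spectra $\spec(a)$ are computed in $\widetilde A$. We write $[a,b]=ab-ba$ and $(\ad a)(b)=[a,b]$, and we regard $\ad a$ as an element of the algebra $B(A)$ of bounded operators on $A$.\smallskip

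A \emph{normed Lie algebra} is a Lie algebra $\LL$ with a norm satisfying $\|[x,y]\|\le N\|x\|\,\|y\|$ for some $N>0$. Its completion is a \emph{Banach--Lie algebra}. A \emph{Banach Lie $A$-module} is a Banach space $X$ with a bounded bilinear map $(a,x)\mapsto a\cdot x$ from $A\times X$ to $X$ such that $[a,b]\cdot x=a\cdot(b\cdot x)-b\cdot(a\cdot x)$. Its \emph{invariant vectors} form the closed subspace $X^A=\{x: A\cdot x=0\}$. A linear map $\Delta:A\to X$ is a \emph{Lie derivation} if
$$\Delta([a,b])=a\cdot\Delta(b)-b\cdot\Delta(a)\qquad(a,b\in A).$$
A Banach $A$-bimodule $X$ is a Banach Lie module under $a\cdot x=[a,x]=ax-xa$. In this case $X^A$ is the \emph{centre} $Z(X)$, and the identity above reads $\Delta([a,b])=[\Delta(a),b]+[a,\Delta(b)]$.\smallskip

For the next two lemmas, let $A$ be unital and let $X$ be a unital Banach $A$-bimodule. Fix $\kappa$ with $\|axb\|\le\kappa\|a\|\,\|x\|\,\|b\|$. Given a self-adjoint $h\in A$, let $X_h$ be the closure of $[h,X]$, and put
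$$\alpha_t(x)=e^{ith}xe^{-ith},\qquad E_T(x)=\frac1T\int_0^T\alpha_t(x)\,dt\qquad(t\in\RR,\ T>0).$$
The operators $E_T$ commute, have norm at most $\kappa$, and fix every element which commutes with $h$.

\begin{lemma}\label{l averages}
For every $x\in X$ we have
$$\|E_T([h,x])\|\le(\kappa+1)\|x\|/T\qquad\hbox{and}\qquad x-E_T(x)\in X_h.$$
The only element of $X_h$ which commutes with $h$ is zero.
\end{lemma}

\begin{proof}
The derivative of $t\mapsto\alpha_t(x)$ is $i\alpha_t([h,x])=i[h,\alpha_t(x)]$. Integration gives $iTE_T([h,x])=\alpha_T(x)-x$ and $\alpha_t(x)-x\in[h,X]$, and the first two assertions follow. In particular $E_T(y)\to0$ for every $y\in X_h$. If $y$ also commutes with $h$, then $y=E_T(y)$ for all $T$, so $y=0$.
\end{proof}

\begin{lemma}\label{l central}
Let $h,k\in A$ be self-adjoint, let $B$ be the C$^*$-algebra generated by $1,h,k$, and let $X_B$ be the closed linear span of $[B,X]$. If $z\in Z(X)\cap X_B$ and $[h,k]z=0$, then $z=0$.
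\end{lemma}

\begin{proof}
Since $z$ is central, $I=\{c\in B: cz=0\}$ is a closed two-sided ideal of $B$. It contains $[h,k]$, so $B/I$ is commutative.

Suppose that $z\ne0$, and take $f_0\in X^*$ with $f_0(z)=1$. Let $(e_\lambda)$ be an approximate unit of $I$, and let $f_1$ be a weak$^*$ cluster point of the bounded net of functionals $x\mapsto f_0((1-e_\lambda)x(1-e_\lambda))$. Then $f_1$ belongs to the weak$^*$ closed convex set
$$\Omega=\{f\in X^*: f(z)=1,\ f(cx)=f(xc)=0\hbox{ for all }c\in I,\ x\in X\}.$$
For each unitary $u\in B$, the map $f\mapsto f(u^*\,\cdot\,u)$ preserves $\Omega$. These maps commute on $\Omega$, because $uv-vu\in I$ for all $u,v\in B$. The orbit of $f_1$ is bounded, so by the Markov--Kakutani theorem its weak$^*$ closed convex hull contains a common fixed point $f$. Then $f([u,x])=0$ for all $x\in X$ and all unitaries $u\in B$. Hence $f$ vanishes on $X_B$, which contradicts $f(z)=1$.
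\end{proof}

The quotient $X/Z(X)$ is not in general a bimodule, so Johnson's theorem cannot be applied to a Lie derivation which is only continuous modulo $Z(X)$. We give a direct argument. Averaging over abelian subalgebras is also the tool used in \cite{Jo}, and the use of a quadratic identity in Step 4 is in the spirit of Bre\v{s}ar's work on Lie maps \cite{Br}.

\begin{proposition}\label{p standard}
Let $\Delta$ be a Lie derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$, and let $q:X\to X/Z(X)$ be the quotient map. If $q\Delta$ is continuous, then $\Delta=D+\tau$, where $D$ is a continuous derivation and $\tau:A\to Z(X)$ is a linear map vanishing on commutators. This decomposition is unique.
\end{proposition}

\begin{proof}
Let the unit of $\widetilde A$ act as the identity on both sides of $X$, and set $\Delta(1)=0$. This changes neither $Z=Z(X)$ nor the hypotheses. So we may assume that $A$ and $X$ are unital. Put $M=\|q\Delta\|$, and let $h\in A$ be self-adjoint.\smallskip

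\emph{Step 1: the limit $\tau(h)=\lim_{T\to\infty}E_T(\Delta h)$ exists in norm.} Let $u=e^{ith}$. From $\Delta([u,h])=0$ we obtain $[u,\Delta h]=[h,\Delta u]$. Choose $z\in Z$ with $\|\Delta u-z\|\le M+1$. Then
$$\alpha_t(\Delta h)-\Delta h=[u,\Delta h]u^*=[h,(\Delta u-z)u^*].$$
By Lemma \ref{l averages}, there is a constant $C$, independent of $t$ and $S$, such that $\|E_S(\alpha_t(\Delta h)-\Delta h)\|\le C/S$. Averaging over $t\in[0,T]$ gives $\|E_SE_T(\Delta h)-E_S(\Delta h)\|\le C/S$. Exchanging $S$ and $T$, we deduce that
$$\|E_S(\Delta h)-E_T(\Delta h)\|\le C/S+C/T,$$
and the limit exists. Put $D(h)=\Delta h-\tau(h)$. By Lemma \ref{l averages}, and because $E_T$ fixes $Z$,
\begin{equation}\label{eq D}
D(h)\in X_h,\qquad\|D(h)\|\le(1+\kappa)M\|h\|.
\end{equation}

\emph{Step 2: $\tau(h)\in Z$.} The operators $\alpha_t$ and $[h,\cdot\,]$ leave $Z$ invariant, so they act on $X/Z$. Given $b\in A$, put $b_t=e^{-ith}be^{ith}$ and $F(t)=\alpha_t(q\Delta(b_t))$. Since $q\Delta$ is bounded, $F$ is bounded and differentiable, with
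$$F'(t)=i\,q\alpha_t\big([h,\Delta b_t]-\Delta([h,b_t])\big)=-i\,q\big([\alpha_t(\Delta h),b]\big).$$
Hence $q([E_T(\Delta h),b])=i(F(T)-F(0))/T\to0$, that is, $[\tau(h),b]\in Z$. If $b$ is self-adjoint, this central element lies in $X_b$, and so it is zero by Lemma \ref{l averages}. This proves the claim.

It follows that $\tau(h)$ is the unique $z\in Z$ with $\Delta h-z\in X_h$. In particular, $\tau(\lambda h)=\lambda\tau(h)$ for real $\lambda$.\smallskip

\emph{Step 3: $D(h^2)=hD(h)+D(h)h$.} Call the right-hand side $y$. Writing $D(h)=\lim_n[h,x_n]$, we get $y=\lim_n[h^2,x_n]\in X_{h^2}$. Since $\Delta([h,h^2])=0$,
$$[h,D(h^2)]=[h,\Delta(h^2)]=[h^2,\Delta h]=[h^2,D(h)]=[h,y].$$
Thus $D(h^2)-y$ commutes with $h$, hence with $h^2$, and it lies in $X_{h^2}$. It vanishes by Lemma \ref{l averages}.\smallskip

\emph{Step 4: $\tau$ is additive.} By Step 3,
$$P(h):=\Delta(h^2)-h\Delta(h)-\Delta(h)h=\tau(h^2)-2h\tau(h).$$
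Hence $[b,P(h)]=-2[b,h]\tau(h)$ for all $b\in A$. The map $P$ is quadratic, so it satisfies the parallelogram law. For self-adjoint $h,k$ this gives
$$[b,h+k]\,\tau(h+k)+[b,h-k]\,\tau(h-k)=2[b,h]\,\tau(h)+2[b,k]\,\tau(k).$$
The choices $b=h$ and $b=k$ yield
\begin{align*}
[h,k]\big(\tau(h+k)-\tau(h-k)-2\tau(k)\big)&=0,\\
[h,k]\big(\tau(h+k)+\tau(h-k)-2\tau(h)\big)&=0.
\end{align*}
Adding these, we find that $[h,k]z=0$ for the central element
$$z=\tau(h+k)-\tau(h)-\tau(k)=D(h)+D(k)-D(h+k).$$
In the notation of Lemma \ref{l central}, $z\in X_B$ by \eqref{eq D}. Therefore $z=0$.\smallskip

\emph{Step 5: conclusion.} Extend $D$ and $\tau$ complex linearly to $A$. Then $\Delta=D+\tau$, $\tau(A)\subseteq Z$, and $D$ is bounded by \eqref{eq D}. Put $\delta(a,b)=D(ab)-D(a)b-aD(b)$. Polarising Step 3 gives $\delta(a,b)+\delta(b,a)=0$. Since $\Delta$ is a Lie derivation, $\delta(a,b)-\delta(b,a)=-\tau([a,b])$. Thus
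$$2\delta(a,b)=-\tau([a,b])\in Z.$$
Like every Hochschild coboundary, $\delta$ satisfies
$$a\delta(b,c)-\delta(ab,c)+\delta(a,bc)-\delta(a,b)c=0.$$
Take $(a,b,c)=(h,h,k)$ with $h,k$ self-adjoint. As $\delta(h,h)=0$, we get $h\delta(h,k)\in Z$. Taking the commutator with $k$ gives $[h,k]\,\tau([h,k])=0$. Moreover $D(B)\subseteq X_B$ by \eqref{eq D}, so
$$\tau([h,k])=[\Delta h,k]+[h,\Delta k]-D([h,k])\in X_B.$$
By Lemma \ref{l central}, $\tau([h,k])=0$. Consequently $\tau$ vanishes on all commutators and $\delta=0$.

Finally, a continuous derivation $D'$ with central values satisfies $D'(e^{ith})=it\,e^{ith}D'(h)$ for self-adjoint $h$. The left-hand side is bounded in $t$, so $D'=0$. This proves uniqueness.
\end{proof}

We turn to homomorphisms, and $A$ is again an arbitrary C$^*$-algebra. Let $\UU(A)$ be the subalgebra of $B(A)$ generated by the operators $\ad a$, $a\in A$. It leaves every Lie ideal of $A$ invariant. If $\theta$ is a Lie homomorphism from $A$ into a normed Lie algebra, continuous or not, then for each $T\in\UU(A)$ there is $K(T)>0$ such that
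\begin{equation}\label{eq KT}
\|\theta(Tb)\|\le K(T)\,\|\theta(b)\|\qquad(b\in A).
\end{equation}
For $f,g\in\widetilde A$, define $M_{f,g}\in B(A)$ by $M_{f,g}(b)=fbg+gbf$. Then
\begin{equation}\label{eq M}
fg=gf=0\quad\Longrightarrow\quad M_{f,g}=-(\ad f)(\ad g)\in\UU(A).
\end{equation}

Let $m(a)$ be the supremum of the numbers $|\langle\pi(a)\xi,\eta\rangle|$, where $\pi$ runs over the irreducible representations of $A$ and $(\xi,\eta)$ over the orthonormal pairs in the space of $\pi$. If there are no such pairs, put $m(a)=0$.

\begin{lemma}\label{l square zero}
Let $a\in A$. Then $\|\ad a\|\le4m(a)$. Moreover, for all $\pi,\xi,\eta$ as above there are positive contractions $f,g,w\in A$ such that the element
$$y=-\tfrac12\,(\mathrm{id}+\ad w)(\ad f)(\ad g)(a)$$
satisfies $y^2=0$ and $\|y\|\ge|\langle\pi(a)\xi,\eta\rangle|$.
\end{lemma}

\begin{proof}
Let $\pi$ be irreducible on $H$. For an orthogonal projection $P$ on $H$, both off-diagonal corners of $\pi(a)$ have norm at most $m(a)$, so $\|[\pi(a),P]\|\le m(a)$. Every positive contraction on $H$ lies in the closed convex hull of the projections. Every contraction is a combination of four positive contractions with coefficients of modulus one. Hence $\|\pi([a,b])\|\le4m(a)\|b\|$ for all $b\in A$, which proves the first assertion.

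By Kadison's transitivity theorem \cite[Theorem 10.2.1]{KR}, there is a self-adjoint $h\in A$ with $\pi(h)\eta=\eta$ and $\pi(h)\xi=-\xi$. Take continuous functions $\varphi,\psi:\RR\to[0,1]$ such that $\varphi=0$ on $(-\infty,\frac12]$, $\varphi(1)=1$, $\psi=0$ on $(-\infty,0]$, and $\psi=1$ on $[\frac12,\infty)$. Put $f=\varphi(h)$, $g=\varphi(-h)$ and $w=\psi(h)$. Then $[w,fag+gaf]=fag-gaf$, so $y=fag$ by \eqref{eq M}. Thus $y^2=0$ and $\langle\pi(y)\xi,\eta\rangle=\langle\pi(a)\xi,\eta\rangle$.
\end{proof}

Suppose that $y^2=0$. For a continuous function $\varphi$ on $[0,\infty)$, write $y_\varphi=y\varphi(y^*y)$. Since $\varphi(y^*y)y=\varphi(0)y$, we have
\begin{equation}\label{eq root}
y_\varphi^2=0,\qquad\big[[y,y^*],y_\varphi\big]=2y_{t\varphi},
\end{equation}
where $t\varphi$ is the function $t\mapsto t\varphi(t)$. Note also that a non-zero element of square zero is not normal, and so it is not central.

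\begin{proposition}\label{p continuous Kaplansky}
Let $\theta$ be a continuous Lie homomorphism from $A$ into a normed Lie algebra, with $\ker\theta\subseteq Z(A)$. Then there is a constant $C$ such that $\|\ad a\|\le C\|\theta(a)\|$ for every $a\in A$.
\end{proposition}

\begin{proof}
Put $M=\|\theta\|$, and let $N$ be a bound for the bracket of the range. Suppose first that $y^2=0$ and $\|y\|=1$, and put $h=[y,y^*]$. Take a continuous $\varphi$ with values in $[0,1]$ which vanishes on $[0,\frac12]$ and satisfies $\varphi(1)=1$. Then $y_\varphi$ is non-zero and has square zero, so $\theta(y_\varphi)\ne0$. The functions $\varphi_n(t)=(2t)^{-n}\varphi(t)$ are continuous and bounded by $1$, and $y_\varphi=(\ad h)^n(y_{\varphi_n})$ by \eqref{eq root}. Hence
$$0<\|\theta(y_\varphi)\|\le M\,(N\|\theta(h)\|)^n\qquad(n\ge1).$$
This forces $1\le N\|\theta(h)\|\le N^2M\|\theta(y)\|$. By homogeneity, $\|y\|\le N^2M\|\theta(y)\|$ whenever $y^2=0$.

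Now let $a\in A$. Each element $y$ provided by Lemma \ref{l square zero} satisfies $\|\theta(y)\|\le\frac12(1+NM)N^2M^2\|\theta(a)\|$. Therefore
$$\|\ad a\|\le4m(a)\le2N^4M^3(1+NM)\,\|\theta(a)\|.\qedhere$$
\end{proof}

\section{Separating spaces for Lie homomorphisms}

Let $\theta:E\to F$ be a linear map between Banach spaces. Its \emph{separating space} $\sigma_F(\theta)$ consists of the limits of those convergent sequences $(\theta(x_n))$ for which $x_n\to0$. It is a closed subspace of $F$, and we put $\sigma_E(\theta)=\theta^{-1}(\sigma_F(\theta))$. We shall use the following consequence of the closed graph theorem \cite[Lemma 1.3]{Si2}: if $R$ is a bounded operator from $F$ into a Banach space, then
\begin{equation}\label{eq separating}
R\theta\hbox{ is continuous}\quad\Longleftrightarrow\quad R(\sigma_F(\theta))=\{0\}.
\end{equation}

Until further notice, $\theta:A\to\LL$ is an arbitrary Lie homomorphism into a Banach--Lie algebra. We associate with it the linear spaces
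$$\CT=\{R\in B(A):\theta R\hbox{ is continuous}\},\qquad J(\theta)=\{a\in A:\ad a\in\CT\}.$$

\begin{lemma}\label{l ideals}
\begin{enumerate}[$(a)$]
\item $\sigma_\LL(\theta)$ is a closed ideal of $\overline{\theta(A)}$, and $\sigma_A(\theta)$ is a closed Lie ideal of $A$.
\item $\CT B(A)\subseteq\CT$ and $\UU(A)\,\CT\subseteq\CT$.
\item $J(\theta)$ is a Lie ideal of $A$, and $J(\theta)=\{a\in A:[\theta(a),\sigma_\LL(\theta)]=\{0\}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b_n\to0$ and $\theta(b_n)\to s$, then $[a,b_n]\to0$ and $\theta([a,b_n])\to[\theta(a),s]$. This proves the first half of $(a)$. The induced Lie homomorphism $A\to\overline{\theta(A)}/\sigma_\LL(\theta)$ is continuous by \eqref{eq separating}, and its kernel is $\sigma_A(\theta)$.

The first inclusion in $(b)$ is clear, and the second follows from \eqref{eq KT}. By $(b)$ and the identity $\ad[a,b]=[\ad a,\ad b]$, the space $J(\theta)$ is a Lie ideal. Its second description follows from \eqref{eq separating}, since $\theta\circ\ad a=(\ad\theta(a))\circ\theta$.
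\end{proof}

The next result plays the role of \cite[Theorem 2.1]{BC} and of its version for Jordan triples in \cite{FGP}. The proof is the usual gliding hump argument.

\begin{theorem}\label{t boundedness}
Let $(T_n)$ be a sequence in $\UU(A)$ and let $(R_n)$ be a sequence in $B(A)$, with $T_nR_m=0$ whenever $n\ne m$. Then $T_nR_n\in\CT$ for all but finitely many $n$.
\end{theorem}

\begin{proof}
Otherwise we may pass to a subsequence and assume that every $\theta T_nR_n$ is unbounded. Choose $b_n\in A$ with $\|R_nb_n\|\le2^{-n}$ and $\|\theta(T_nR_nb_n)\|>nK(T_n)$, and put $b=\sum_mR_mb_m$. Then $T_nb=T_nR_nb_n$, so \eqref{eq KT} gives $\|\theta(b)\|>n$ for every $n$. This is impossible.
\end{proof}

Fix a self-adjoint $h\in A$. We identify $f\in C(\spec(h))$ with $f(h)\in\widetilde A$, and $\supp f$ denotes the closed support of $f$ in $\spec(h)$. A pair $(s,t)$ of distinct points of $\spec(h)$ will be called \emph{regular} if there are disjoint open intervals $U\ni s$ and $V\ni t$ such that $M_{f,g}\in\CT$ whenever $\supp f\subseteq U$ and $\supp g\subseteq V$. Otherwise it will be called \emph{singular}. Both notions are symmetric in $s$ and $t$.

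\begin{lemma}\label{l singular}
There are only finitely many singular pairs. Let $\Sigma$ be the set of their coordinates. If $f,g\in C(\spec(h))$ have disjoint supports and $\Sigma\cap\supp f=\emptyset$, then $M_{f,g}\in\CT$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many singular pairs. Then infinitely many of them lie in the open half-plane $\{(s,t):s<t\}$. Every infinite subset of a metric space contains a sequence of points with pairwise disjoint neighbourhoods. So there are pairwise disjoint open rectangles $U_n\times V_n$ inside this half-plane, each containing a singular pair.

Choose $f_n$ and $g_n$, supported in $U_n$ and $V_n$ respectively, such that $R_n=M_{f_n,g_n}\notin\CT$. Choose $f_n'$ and $g_n'$, also supported in $U_n$ and $V_n$, with $f_n'f_n=f_n$ and $g_n'g_n=g_n$. By \eqref{eq M}, $T_n=M_{f_n',g_n'}$ lies in $\UU(A)$. Direct calculation gives
$$T_nR_m=M_{f_n'f_m,\;g_n'g_m}+M_{f_n'g_m,\;g_n'f_m}.$$
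The second summand is always zero, because points $s\in U_n\cap V_m$ and $t\in V_n\cap U_m$ would satisfy both $s<t$ and $t<s$. The first summand is $R_n$ if $n=m$. It is zero if $n\ne m$, because then $U_n\cap U_m$ or $V_n\cap V_m$ is empty. This contradicts Theorem \ref{t boundedness}.

For the last assertion, the compact set $\supp f\times\supp g$ consists of regular pairs. Hence it is covered by finitely many rectangles $U\times V$ as in the definition of regularity. Using sufficiently fine partitions of unity, write $f=\sum_if_i$ and $g=\sum_jg_j$, with each $\supp f_i\times\supp g_j$ contained in one of these rectangles. Then $M_{f,g}=\sum_{i,j}M_{f_i,g_j}\in\CT$.
\end{proof}

\begin{lemma}\label{l hereditary}
Let $\Lambda$ be an infinite subset of $\spec(h)$. Then there is a positive $u\in C(\spec(h))$, with $u(0)=0$ and $u|_\Lambda\ne0$, such that $J(\theta)$ contains the two-sided ideal of $A$ generated by $u^2$.
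\end{lemma}

\begin{proof}
Choose points $\lambda_n\in\Lambda$ and pairwise disjoint open intervals $U_n\ni\lambda_n$ which miss the finite set $\Sigma\cup\{0\}$. Take continuous functions $u_n,e_n,k_n:\spec(h)\to[0,1]$, supported in $U_n$, such that $u_n(\lambda_n)=1$, $e_n=1$ on $\supp u_n$, and $k_n=1$ on a neighbourhood of $\supp e_n$. Let $A_n$ be the closure of $u_nAu_n$, and define $R_n(b)=k_nbk_n$.

Let $a\in A_n$. Then $e_n$ and $k_n$ act as units on $a$. Consequently, for every $b\in A$, the element
$$b'=k_nbk_n+e_nb(1-k_n)+(1-k_n)be_n$$
satisfies $ab'=ab$ and $b'a=ba$. In other words,
$$\ad a=(\ad a)R_n+(\ad a)M_{e_n,1-k_n}.$$
The last term lies in $\CT$ by Lemmas \ref{l singular} and \ref{l ideals}$(b)$. Thus $a\in J(\theta)$ if and only if $(\ad a)R_n\in\CT$.

Suppose that every $A_n$ contains an element $a_n\notin J(\theta)$. Then $T_n=\ad a_n$ satisfies $T_nR_n\notin\CT$, while $T_nR_m=0$ for $n\ne m$. This contradicts Theorem \ref{t boundedness}. Hence $A_n\subseteq J(\theta)$ for some $n$.

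Put $u=u_n$. Then $u$ and $u\widetilde Au$ lie in $A_n$. Since $J(\theta)$ is a Lie ideal, for $z\in\widetilde A$ and $x\in A$ we obtain successively
$$u^2z=[u,uz]+uzu\in J(\theta),\qquad xu^2z=[x,u^2z]+u^2zx\in J(\theta).$$
These elements span the two-sided ideal generated by $u^2$.
\end{proof}

We shall use twice the fact that every infinite-dimensional C$^*$-algebra contains a positive element with infinite spectrum \cite[Exercise 4.6.14]{KR}. The following proposition is a Lie analogue of A.M. Sinclair's theorem on the continuity ideal of an associative homomorphism \cite{Si1}.

\begin{proposition}\label{p cofinite}
The Lie ideal $J(\theta)$ contains a two-sided ideal of $A$ whose closure has finite codimension.
\end{proposition}

\begin{proof}
Let $I$ be the sum of all two-sided ideals contained in $J(\theta)$. Suppose that $A/\overline I$ is infinite-dimensional. Then there is a self-adjoint $h\in A$ whose image in $A/\overline I$ has infinite spectrum $\Lambda\subseteq\spec(h)$. The function $u$ given by Lemma \ref{l hereditary} satisfies $u(h)^2\in I$. But the image of $u(h)^2$ in $A/\overline I$ is non-zero, since $u|_\Lambda\ne0$. This is a contradiction.
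\end{proof}

For derivations, $J(\theta)$ is closed, and we can finish by factorising null sequences, as Ringrose did in \cite{Ri}. We use the following form of Cohen's factorisation theorem (see \cite[\S 2.9]{Da}): if $b_n\to0$ in a C$^*$-algebra $B$, then $b_n=uc_n$ for some $u\in B$ and some sequence $c_n\to0$ in $B$.

\begin{theorem}\label{t Ringrose}
Let $\Delta$ be a Lie derivation from a C$^*$-algebra $A$ into a Banach Lie $A$-module $X$. Then $\sigma_X(\Delta)\subseteq X^A$. Equivalently, the induced map $A\to X/X^A$ is continuous.
\end{theorem}

\begin{proof}
Make $\LL=A\oplus X$ a Banach--Lie algebra with the bracket
$$[(a,x),(b,y)]=([a,b],\,a\cdot y-b\cdot x).$$
Then $\theta(a)=(a,\Delta a)$ is a Lie homomorphism, and $\sigma_\LL(\theta)=\{0\}\times\sigma_X(\Delta)$. By Lemma \ref{l ideals}$(c)$,
$$J(\theta)=\{a\in A: a\cdot\sigma_X(\Delta)=\{0\}\},$$
which is closed. By Proposition \ref{p cofinite}, $J(\theta)$ contains a closed two-sided ideal $I$ of finite codimension.

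Let $a\in A$, and let $b_n\to0$ in $I$. Write $b_n=uc_n$, with $u\in I$ and $c_n\to0$. Then
$$[a,b_n]=[au,c_n]-[u,c_na].$$
Both $au$ and $u$ belong to $I\subseteq J(\theta)$, so $\theta([a,b_n])\to0$. Thus $\theta\circ\ad a$ is continuous on a closed subspace of finite codimension, and hence on $A$. We conclude that $J(\theta)=A$, which means that $\sigma_X(\Delta)\subseteq X^A$. The last assertion follows from \eqref{eq separating}.
\end{proof}

Problem $(P)$ can now be answered.

\begin{theorem}\label{t standard}
Every Lie derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ can be written uniquely as $D+\tau$, where $D:A\to X$ is a continuous derivation and $\tau:A\to Z(X)$ is a linear map vanishing on commutators.
\end{theorem}

\begin{proof}
By Theorem \ref{t Ringrose}, the Lie derivation is continuous modulo $Z(X)$. So Proposition \ref{p standard} applies.
\end{proof}

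We return to a general Lie homomorphism $\theta:A\to\LL$ into a Banach--Lie algebra. The next lemma corresponds to the vanishing of the separating ideal of a triple monomorphism in \cite{FGP}, and its proof follows the same dichotomy between infinite and finite spectrum.

\begin{lemma}\label{l separating central}
If $\ker\theta\subseteq Z(A)$, then $\sigma_A(\theta)\subseteq Z(A)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_A(\theta)$. We first prove:
\begin{itemize}
\item[$(*)$] if $x\in\sigma$, $x^2=0$, and $Tx=x$ for some $T\in\UU(A)\cap\CT$, then $x=0$.
\end{itemize}
Take $x_j\to0$ with $\theta(x_j)\to\theta(x)$. By \eqref{eq KT}, $\theta(Tx_j)\to\theta(Tx)=\theta(x)$. On the other hand $\theta(Tx_j)\to0$, because $T\in\CT$. Hence $\theta(x)=0$. So $x$ is central and has square zero, which gives $x=0$.\smallskip

Let $y\in\sigma$ with $y^2=0$. Since $\sigma$ is a closed Lie ideal, \eqref{eq root} and polynomial approximation show that $y_\varphi\in\sigma$ for every continuous $\varphi$. We claim that $\spec(y^*y)$ is finite.

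Suppose not, and put $h=yy^*-y^*y$. The positive and negative parts of $h$ are $yy^*$ and $y^*y$. So $\pm\lambda\in\spec(h)$ for every $\lambda\in\spec(y^*y)$. By Lemma \ref{l singular}, we can choose such a $\lambda>0$ for which $(\lambda,-\lambda)$ is regular. Let $f$ be a continuous function on $\RR$ which equals $1$ near $\lambda$ and is supported in a sufficiently small interval about $\lambda$, contained in $(0,\infty)$. Then $f(h)=f(yy^*)$, $f(-h)=f(y^*y)$, and
$$T=M_{f(yy^*),\,f(y^*y)}\in\UU(A)\cap\CT.$$
Choose $\varphi$ with $\varphi(\lambda)=1$ and $f\varphi=\varphi$. Since $f(yy^*)y=yf(y^*y)$ and $f(y^*y)y=0$, we have $Ty_\varphi=y_\varphi\ne0$. This contradicts $(*)$ and proves the claim.\smallskip

Suppose now that $\sigma$ contains a non-central element. By Lemma \ref{l square zero}, it contains some $y\ne0$ with $y^2=0$. As $\spec(y^*y)$ is finite, a suitable $v=y_\varphi\in\sigma$ is a non-zero partial isometry with $v^2=0$. The projections $p=vv^*$ and $q=v^*v$ are orthogonal.

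For each positive $c\in pAp$ we have $vc=0$. Hence $cv=[c,v]\in\sigma$, $(cv)^2=0$ and $(cv)(cv)^*=c^2$. By the claim, $c$ has finite spectrum. Therefore $pAp$ is finite-dimensional, and so are $pAq=(pAp)v$ and $qAp$. The operator $M_{p,q}\in\UU(A)$ thus has finite rank, so it belongs to $\CT$. Since $M_{p,q}(v)=v$, we have again contradicted $(*)$.
\end{proof}

\begin{theorem}\label{t Kaplansky}
Let $\theta$ be a Lie homomorphism, continuous or not, from a C$^*$-algebra $A$ into a normed Lie algebra. If $\ker\theta\subseteq Z(A)$, then there is a constant $C$ such that
$$\|\ad a\|\le C\,\|\theta(a)\|\qquad(a\in A).$$
\end{theorem}

\begin{proof}
Let $\LL$ be the completion of $\theta(A)$. By Lemma \ref{l ideals} and \eqref{eq separating}, the induced map $\widetilde\theta:A\to\LL/\sigma_\LL(\theta)$ is a continuous Lie homomorphism. Its kernel is $\sigma_A(\theta)$, which is central by Lemma \ref{l separating central}. Proposition \ref{p continuous Kaplansky} gives $\|\ad a\|\le C\|\widetilde\theta(a)\|\le C\|\theta(a)\|$.
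\end{proof}

A \emph{Lie norm} on a Lie algebra is a norm, not necessarily complete, for which the bracket is continuous. The formula $a+Z(A)\mapsto\|\ad a\|$ defines a Lie norm on $A/Z(A)$.

\begin{corollary}\label{c minimum}
Every Lie norm on $A/Z(A)$ dominates a positive multiple of $\|\ad a\|$. Every complete Lie norm on $A/Z(A)$ is equivalent to the quotient norm.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem \ref{t Kaplansky} to the quotient map. Two complete norms which dominate a common norm are equivalent, by the closed graph theorem. This gives the second assertion.
\end{proof}

\begin{remark}
The centre cannot be omitted from Theorem \ref{t Ringrose}: when $A$ is commutative, every linear map of $A$ into itself is a Lie derivation.

Nor does the conclusion $J(\theta)=A$ extend from derivations to all homomorphisms. Under the continuum hypothesis, H.G. Dales and J. Esterle constructed a discontinuous unital homomorphism $\nu$ from $C[0,1]$ into a Banach algebra $B$ (see \cite[\S 5.7]{Da}). Apply $\nu$ entrywise to obtain $\theta:M_2(C[0,1])\to M_2(B)$. If $0\ne s\in\sigma_B(\nu)$, then $se_{12}$ lies in the separating space of $\theta$ and does not commute with $\theta(e_{11})$.
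\end{remark}

This obstruction disappears for unital algebras without finite-dimensional representations. In part $(b)$ below we use the formula by which C. Pop \cite{Po} writes every element of a traceless unital C$^*$-algebra as a sum of commutators. It rests on a lemma of U. Haagerup \cite[Lemma 2.1]{Ha}: such an algebra contains $b_1,\dots,b_n$ with $\sum_ib_i^*b_i=1$ and $\|\sum_ib_ib_i^*\|<1$.

\begin{corollary}\label{c homomorphisms}
Let $\theta$ be a Lie homomorphism from a unital C$^*$-algebra $A$ into a Banach--Lie algebra.
\begin{enumerate}[$(a)$]
\item If $A$ has no non-zero finite-dimensional representation, then $\theta$ is continuous modulo the centre of $\overline{\theta(A)}$.
\item If $A$ has no tracial state, then $\theta$ is continuous.
\end{enumerate}
If $A$ is unital, primitive and has no tracial state, then every Lie norm on $A$ is equivalent to the C$^*$-norm. This applies to $B(\ell^2)$, the Calkin algebra and the Cuntz algebras.
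\end{corollary}

\begin{proof}
$(a)$ The ideal given by Proposition \ref{p cofinite} is dense in $A$. Since $A$ is unital, it equals $A$. So $J(\theta)=A$, and we apply Lemma \ref{l ideals}$(c)$ and \eqref{eq separating}.

$(b)$ The hypothesis of $(a)$ holds, so $J(\theta)=A$. With $b_1,\dots,b_n$ as above, the operator $\Phi(c)=\sum_ib_icb_i^*$ has norm less than $1$, and
$$a=\sum_{i=1}^n\big[b_i^*,\;b_i(\mathrm{id}-\Phi)^{-1}(a)\big]\qquad(a\in A).$$
By Lemma \ref{l ideals}$(b)$, the identity operator belongs to $\CT$.

For the last assertion, let $|\cdot|$ be a Lie norm on $A$. It is continuous by $(b)$, applied to the inclusion of $A$ in its $|\cdot|$-completion. Represent $A$ faithfully and irreducibly on a Hilbert space $H$. Stampfli's formula \cite{St} says that the inner derivation of $B(H)$ defined by $a$ has norm $2\dist(a,\CC1)$. By Kaplansky's density theorem, this is also $\|\ad a\|$. Theorem \ref{t Kaplansky} therefore provides a constant $C$ such that, for each $a$, some scalar $\lambda$ satisfies $\|a-\lambda1\|\le C|a|$. Then $|\lambda1|\le|a|+|a-\lambda1|$ is bounded by a fixed multiple of $|a|$. Since $|1|>0$, the same is true of $\|\lambda1\|$, and hence of $\|a\|$.
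\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} J. Alaminos, M. Bre\v{s}ar and A.R. Villena, The strong degree of von Neumann algebras and the structure of Lie and Jordan derivations, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{137} (2004), 441--463.

\bibitem{AM} B. Aupetit and M. Mathieu, The continuity of Lie homomorphisms, \emph{Studia Math.} \textbf{138} (2000), 193--199.

\bibitem{BC} W.G. Bade and P.C. Curtis, Homomorphisms of commutative Banach algebras, \emph{Amer. J. Math.} \textbf{82} (1960), 589--608.

\bibitem{BV} M.I. Berenguer and A.R. Villena, Continuity of Lie derivations on Banach algebras, \emph{Proc. Edinburgh Math. Soc.} \textbf{41} (1998), 625--630.

\bibitem{Br} M. Bre\v{s}ar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, \emph{Trans. Amer. Math. Soc.} \textbf{335} (1993), 525--546.

\bibitem{Cl} S.B. Cleveland, Homomorphisms of non-commutative $^*$-algebras, \emph{Pacific J. Math.} \textbf{13} (1963), 1097--1109.

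\bibitem{Da} H.G. Dales, \emph{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{FGP} F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta, A Kaplansky theorem for JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 3179--3191.

\bibitem{Ha} U. Haagerup, Quasitraces on exact C$^*$-algebras are traces, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{36} (2014), 67--92.

\bibitem{Jo} B.E. Johnson, Symmetric amenability and the nonexistence of Lie and Jordan derivations, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{120} (1996), 455--473.

\bibitem{KR} R.V. Kadison and J.R. Ringrose, \emph{Fundamentals of the theory of operator algebras}, Vols. I and II, Academic Press, 1983 and 1986.

\bibitem{Ka} I. Kaplansky, Normed algebras, \emph{Duke Math. J.} \textbf{16} (1949), 399--418.

\bibitem{MV} M. Mathieu and A.R. Villena, The structure of Lie derivations on C$^*$-algebras, \emph{J. Funct. Anal.} \textbf{202} (2003), 504--525.

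\bibitem{Mi} C.R. Miers, Lie derivations of von Neumann algebras, \emph{Duke Math. J.} \textbf{40} (1973), 403--409.

\bibitem{PR} A.M. Peralta and B. Russo, Automatic continuity of derivations on C$^*$-algebras and JB$^*$-triples, \emph{J. Algebra} \textbf{399} (2014), 960--977.

\bibitem{Po} C. Pop, Finite sums of commutators, \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 3039--3041.

\bibitem{Ri} J.R. Ringrose, Automatic continuity of derivations of operator algebras, \emph{J. London Math. Soc.} (2) \textbf{5} (1972), 432--438.

\bibitem{Si1} A.M. Sinclair, Homomorphisms from C$^*$-algebras, \emph{Proc. London Math. Soc.} (3) \textbf{29} (1974), 435--452.

\bibitem{Si2} A.M. Sinclair, \emph{Automatic continuity of linear operators}, London Math. Soc. Lecture Note Ser. \textbf{21}, Cambridge University Press, 1976.

\bibitem{St} J.G. Stampfli, The norm of a derivation, \emph{Pacific J. Math.} \textbf{33} (1970), 737--747.

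\bibitem{Vi} A.R. Villena, Automatic continuity in associative and nonassociative context, \emph{Irish Math. Soc. Bull.} \textbf{46} (2001), 43--76.

\end{thebibliography}

\end{document}
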